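\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\FDR}{\mathrm{FDR}}
\newcommand{\FDP}{\mathrm{FDP}}
\newcommand{\Hn}{\mathcal{H}_0}

\title{Sharp False Discovery Rate Bounds\\ for Decoy Permutations under Dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quotation}
\noindent{\it Abstract:} The target-decoy procedure of He, Li, Fu, Gong and Sun controls the false discovery rate (FDR) at level $\alpha$ when the tests are independent. We remove the independence assumption for the version that uses one decoy permutation per test. For rank scores under positive regression dependence, the worst-case FDR is exactly $2\alpha/(1+\alpha)$ for every $\alpha\le1/3$, and it is below $2\alpha$ at all levels. Hence the Elias--Gygi estimate, with one added decoy, controls the FDR in finite samples at every level up to $1/2$. Competing against the best of $r$ decoys gives the bound $\alpha+1/r$. For arbitrary scores and arbitrary dependence among $m\ge\alpha^{-3}$ tests, the worst-case FDR has order $\theta\log(e/\theta)$, where $\theta=4\alpha(2+\log m)\le1$. In contrast, the version with 49 permutations can have FDR $0.45$ at level $0.05$ under positive dependence.
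\end{quotation}

\section{Introduction}

\subsection{FDR control by competition}

A case-control study often tests thousands of variables, and its errors are measured by the false discovery rate \citep{BH95}. \citet{He18} showed how to control the FDR without computing a null distribution. Each variable has a target score, which competes with decoy scores obtained by permuting its samples. The variables won by decoys are used to estimate the number of false discoveries.

Their control theorem assumes independent variables, and they ask whether decoy permutations give control under any form of dependence. The standard form is positive regression dependence on a subset (PRDS), under which the Benjamini--Hochberg procedure remains valid \citep{BY01}. For competition, the existing results are discouraging. \citet{Zhang26} showed that the same threshold, applied to mirrored PRDS $p$-values, can have FDR near $1/2$ however small the nominal level is. The known finite-sample repairs need quantitative information about the joint law of the labels.

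\subsection{Our results}

We show that the procedure of \citet{He18} with a single permutation needs no such information. The reason is that its permutations are drawn separately for each variable. Given the data, a test with $p$-value $p$ loses to its decoy with probability $p$, independently of the other tests. A shared disturbance can therefore remove the decoys only by making the null $p$-values small on average, which is unlikely.

Our main theorem gives the exact worst-case FDR under PRDS for rank scores: it is $2\alpha/(1+\alpha)$ for all $\alpha\le1/3$. We also show that the factor of two comes only from lists that cover a large share of the tests, and that it vanishes if each target must beat many decoys. For arbitrary scores and dependence, we find the worst case up to a constant factor. All upper bounds hold in finite samples.

Section \ref{sec:main} gives the setting, the procedures and the control theorems. Section \ref{sec:worst} gives the matching lower bounds. Earlier work is discussed in Section \ref{sec:related}, and Section \ref{sec:concl} lists what remains open. All proofs are in the Supplementary Material, which follows the main text.

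\section{The target-decoy approach under dependence}\label{sec:main}

\subsection{Problem formulation}

There are $m$ variables, each observed on the same cases and controls. The null hypothesis for variable $j$ says that its samples are exchangeable. Let $\Hn$ be the set of true nulls and $m_0=|\Hn|$. If $R$ hypotheses are rejected and $V$ of them are true, then $\FDP=V/(R\vee1)$ and $\FDR=\E\,\FDP$.

A score is a function of the samples of one variable that is symmetric within each group. Large scores are significant. The \emph{target score} is computed from the observed samples. A \emph{decoy score} is computed after a uniformly random permutation of them. All permutations are independent of one another and of the data. Ties are broken by attaching an independent uniform number $\eta$ to every score.

Call a score \emph{distribution-free} if, given the data, every decoy score has the law of one fixed random variable $S^*$. Every rank statistic of untied data is distribution-free, including the Wilcoxon rank sum used by \citet{He18}. For such a score, map each value $s$ to $\Pr(S^*>s)+\eta\Pr(S^*=s)$. This map reverses the order of the scores and is used only in the analysis. Let $p_j$ and $U_j$ be the images of the target and decoy scores of variable $j$. Then the following condition holds.

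\begin{itemize}
\item[(A)] The decoy values are independent, uniform on $(0,1)$, and independent of $p=(p_1,\dots,p_m)\in[0,1]^m$. For $j\in\Hn$, $\Pr(p_j\le y)\le y$ for all $y\in[0,1]$.
\end{itemize}
In place of independence we use the PRDS condition of \citet{BY01}.
\begin{itemize}
\item[(P)] For $j\in\Hn$, the conditional law of $p$ given $p_j=y$ is stochastically nondecreasing in $y$, in the coordinatewise order.
\end{itemize}
Theorems \ref{thm:main} and \ref{thm:less} use only (A) and (P). They therefore also cover decoys simulated from a null model, for example with one-sided Gaussian tests whose correlations are nonnegative.

For scores that are not distribution-free, such as the $t$-value, we use a different condition.
\begin{itemize}
\item[(E)] Given the unordered samples of all null variables, the samples of each single null variable appear in uniformly random order.
\end{itemize}
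This holds for independent variables. It also holds, whatever the dependence between variables, when the subjects' vectors of null variables are exchangeable.

\subsection{The one-decoy procedure}

The first procedure is the simplified procedure of \citet{He18} with $t=2$ scores per test.

\medskip\noindent\emph{Algorithm 1: the one-decoy procedure}
\begin{enumerate}
\item Compute the target score and one decoy score for each variable.
\item Label the test $T$ if the target score is larger, and $D$ otherwise. Its final score is the larger of the two.
\item Sort the tests by decreasing final score. Let $T_k$ and $D_k$ count the two labels among the first $k$ tests.
\item For $\alpha\in(0,1)$, reject the tests labelled $T$ among the first
\begin{equation}\label{eq:rule}
K=\max\Big\{k:\frac{D_k+1}{T_k\vee1}\le\alpha\Big\},\qquad \max\emptyset=0 .
\end{equation}
\end{enumerate}

\subsection{The max procedure}

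The second procedure is the max method of \citet{Emery19} and \citet{GZ19}.

\medskip\noindent\emph{Algorithm 2: the max procedure}
\begin{enumerate}
\item Compute $r\ge1$ decoy scores for each variable and keep the largest.
\item Apply Steps 2--4 of Algorithm 1, with $r\alpha$ in place of $\alpha$.
\end{enumerate}
For this procedure, (A) refers to all $rm$ decoy values.

\subsection{Control theorems}

\begin{theorem}\label{thm:main}
Assume (A) and (P). If $\alpha\le1/3$, then Algorithm 1 satisfies
\[
\FDR\le\frac{2\alpha}{1+\alpha}.
\]
For every $\alpha\in(0,1)$ it satisfies $\FDR\le2\alpha(1+\alpha)/(1+2\alpha)<2\alpha$.
\end{theorem}

Taking $\alpha=q/(2-q)$ turns \eqref{eq:rule} into
\begin{equation}\label{eq:EG}
K=\max\Big\{k:\frac{2(D_k+1)}{T_k+D_k+1}\le q\Big\}.
\end{equation}
This is the estimate $2D/(T+D)$ of \citet{EG07} with one decoy added. By Theorem \ref{thm:main}, rejecting the targets in this list controls the FDR at every level $q\le1/2$ under PRDS. Theorem \ref{thm:sharp} below shows that the factor $2$ in \eqref{eq:EG} cannot be lowered.

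The next theorem describes two situations in which the factor of two disappears.

\begin{theorem}\label{thm:less}
Assume (A) and (P), and let $\alpha\in(0,1)$.
\begin{itemize}
\item[(i)] Algorithm 1 satisfies $\E[(1-K/m)\,\FDP]\le\alpha m_0/m$.
\item[(ii)] Algorithm 2 satisfies $\FDR\le\min\{2\alpha,\ \alpha+1/r\}$.
\end{itemize}
\end{theorem}

By (i), lists with $K\le m/10$ contribute at most $\alpha/0.9$ to the FDR. By (ii), Algorithm 2 with $\alpha=q-1/r>0$ controls the FDR at level $q$.

The last control theorem needs neither a distribution-free score nor positive dependence.

\begin{theorem}\label{thm:any}
Assume (E) and let $\theta=4\alpha(2+\log m)\le1$. For every score, Algorithm 1 satisfies $\FDR\le\theta\log(e/\theta)$.
\end{theorem}

\section{Worst-case studies}\label{sec:worst}

\subsection{Results on rank scores}

The simplified procedure of \citet{He18} allows $t-1$ decoys per test. It assigns the label $T$ if the target score is in the upper half of the $t$ scores and $D$ if it is in the lower half. A fair coin decides the middle rank. Rule \eqref{eq:rule} is then applied.

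\begin{theorem}\label{thm:sharp}
Let $\alpha\in(0,1)$, let the score be the Wilcoxon rank sum, and let all null hypotheses be true. Take suprema over $m$, the group sizes, and the distributions of untied data that satisfy (P).
\begin{itemize}
\item[(i)] For Algorithm 1, $\sup\FDR\ge2\alpha/(1+\alpha)$.
\item[(ii)] For the simplified procedure with $t\ge2$ scores,
\[
\sup\FDR\ge\frac14\Big(\frac{\alpha}{1+\alpha}\Big)^{1/\lfloor t/2\rfloor}.
\]
If $t=50$ and $\alpha=0.05$, then $\sup\FDR\ge0.45$.
\end{itemize}
\end{theorem}

Part (i) shows that the first bound in Theorem \ref{thm:main} is exact. By part (ii), no bound proportional to $\alpha$ exists once $t\ge4$. The choices $t=2$ and $t=50$ behave almost identically in the simulations of \citet{He18}. At $\alpha=0.05$, however, their worst cases under PRDS are $2/21\approx0.095$ and at least $0.45$.

\subsection{Results on general scores}

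\begin{theorem}\label{thm:general}
There are a score, defined for all group sizes, and an absolute constant $c>0$ for which Algorithm 1 has the following properties.
\begin{itemize}
\item[(i)] For every $\alpha\in(0,1)$, the FDR can be arbitrarily close to $1$ when all null hypotheses are true and the variables form independent blocks of identical copies.
\item[(ii)] If $m\ge\alpha^{-3}$ and $\theta=4\alpha(2+\log m)\le1$, then $\FDR\ge c\,\theta\log(e/\theta)$ for some group sizes and some distribution satisfying (E).
\end{itemize}
\end{theorem}

The target scores in (i) are PRDS, so Theorem \ref{thm:main} cannot be extended to all scores. Part (ii) shows that Theorem \ref{thm:any} has the correct order.

\section{Related works}\label{sec:related}

Rule \eqref{eq:rule} is the knockoff+ threshold of \citet{BC15} and the corrected target-decoy rule of \citet{He15}. These papers and \citet{He18} obtain the bound $\alpha$ from conditional independence of the null labels. That property can fail under (A) and (P).

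\citet{BCS20} bound the FDR through the conditional odds of each label given the other statistics. Those odds can be unbounded in our setting. \citet{LC21} treat a fixed ordering. For marginally fair null labels, they prove the asymptotically sharp bound $(1+\alpha)/2$ under exchangeability and the bound $\frac12(1+\alpha)\log m$ in general. Neither tends to zero with $\alpha$.

The closest work is \citet{Zhang26}. Besides the failure under PRDS, it proves that no monotone rule based on the two counts alone repairs the mirror threshold over the class considered there. Rule \eqref{eq:EG} uses only these counts, and it is valid because the decoys are drawn independently. The proof of Theorem \ref{thm:sharp} adapts the two-state examples of \citet{LC21} and \citet{Zhang26}.

\citet{BS25} and \citet{IR26} pool permuted scores across independent variables. \citet{Lee26} extend competition to unequal and shared control groups.

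Several proof ideas come from earlier work. Inequality \eqref{eq:chain} is a discrete form of the dependency control used by \citet{BY01} and \citet{BR08}. The rank argument for the bound $\alpha+1/r$ follows the analysis of conformal $p$-values by \citet{Bates23}. The final integration in the proof of Theorem \ref{thm:any} is the linking step of \citet{Su18}. The main new tool is Lemma \ref{lem:key}, which accounts for decoys being hidden by dependent targets.

\section{Conclusion}\label{sec:concl}

Decoy permutations can control the FDR without independence. With one permutation and a distribution-free score, positive dependence multiplies the worst-case FDR by exactly $2/(1+\alpha)$ for $\alpha\le1/3$, and rule \eqref{eq:EG} corrects for this.

For $\alpha>1/3$, where the worst case already exceeds $1/2$, we have only placed it between $2\alpha/(1+\alpha)$ and $2\alpha(1+\alpha)/(1+2\alpha)$. We have also not determined the exact worst case of Algorithm 2 for $r\ge2$, or the best constant in Theorem \ref{thm:any}.

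\section*{Supplementary Material}
\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}

Throughout, $n=m_0\ge1$, $a=\alpha/(1+\alpha)$ and $0/0=0$.

\section{Monotonicity}

Represent a test by an \emph{item} $(x,u)$, consisting of its target value and its decoy value. The item is a target at position $x$ if $x<u$, and a decoy at position $u$ if $u\le x$. The \emph{configuration} of a collection of items is the pair of functions $T(y)$ and $D(y)$ that count its targets and decoys at positions at most $y$. A configuration is \emph{better} than another if its $T$ is nowhere smaller and its $D$ is nowhere larger. For single items, the definition gives two facts.
\begin{itemize}
\item[(F1)] If $x'\le x$ and $u'\ge u$, then $(x',u')$ is better than $(x,u)$.
\item[(F2)] If $(x,u)$ is a decoy and $u'\ge u$, then $(x',u')$ is better than $(x,u)$ for every $x'$.
\end{itemize}

For the items $(p_j,U_j)$, let $\mathcal Y=\{y:D(y)+1\le\alpha T(y)\}$. Let $\tau$ be the largest target position in $\mathcal Y$, with $\tau=-1$ if there is none. Under (A), almost surely only targets can be tied, and Algorithm 1 rejects exactly the targets at positions at most $\tau$. Thus $R=\max_{y\in\mathcal Y}T(y)$, an empty maximum being $0$. The number $A=R-V$ of true discoveries is the same maximum for the non-null target count. Improving the null configuration or the non-null configuration enlarges $\mathcal Y$, so it cannot decrease $R$ or $A$.

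We use the following theorem of \citet{KK78}. A stochastically nondecreasing family of laws on $[0,1]^m$, indexed by a real parameter, is the family of marginals of a process with nondecreasing paths. Fix $j\in\Hn$, and apply it to the laws of $p$ given that $p_j$ equals its $s$-quantile, $0<s<1$. By (A), this quantile is at least $s$. Taking right limits makes the process jointly measurable and changes at most countably many marginals. We obtain a random nondecreasing path $p(\cdot)$ such that, for an independent uniform $\xi$,
\begin{equation}\label{eq:path}
p(\xi)\text{ has the law of }p,\qquad p_j(\xi)\ge\xi\quad\text{almost surely}.
\end{equation}

Finally, for real numbers $g_1\ge g_2\ge\dots\ge0$,
\begin{equation}\label{eq:chain}
\sum_{k\ge1}\frac{\one\{k\le g_k\}}{g_k}\le1 .
\end{equation}
Indeed, if $k^*$ is the last index with $k\le g_k$, there are $k^*$ nonzero terms, each at most $1/g_{k^*}\le1/k^*$.

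\section{The key inequality}

\begin{lemma}\label{lem:key}
Let $I$ be finite. For $i\in I$, let $x_i:(0,1)\to[0,1]$ be nondecreasing, and let the $U_i$ be independent and uniform. Let $(T_s,D_s)$ be the configuration of the items $(x_i(s),U_i)$, and put $B(s)=\#\{i\in I:x_i(s)\ge s\}$. Let $g(s,T,D)\ge0$ be a measurable function that does not decrease when $s$ decreases or $(T,D)$ improves. Then
\[
\int_0^1(B(s)+1)\,\E\bigg[\frac{\one\{D_s(s)+1\le g(s,T_s,D_s)\}}{g(s,T_s,D_s)}\bigg]ds\le1 .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: from the integral to a sum.} Add an index $0\notin I$ and an independent uniform $U_0$. Call $i\in I$ \emph{active} if $U_i\le x_i(U_i)$. The index $0$ is always active.

For $i\in I\cup\{0\}$, define \emph{state $i$} as follows. Its time is $s=U_i$. Its items are $(x_l(s),U_l)$ for $l\in I$, except that item $i$ has decoy value $U_0$ if $i\neq0$. In each state, the time is uniform and independent of the decoy values, which are independent and uniform. Hence the integral equals the expected sum, over active $i$, of the fraction in brackets evaluated in state $i$.

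Sort the active indices by increasing $U_i$. Let $g_k$ be the value of $g$ in the state of the $k$th active index, with $g_k=0$ if there is no such index.

Suppose $i$ is the $k$th active index and $s=U_i$. An earlier active $l\ne0$ has $U_l\le x_l(U_l)\le x_l(s)$, so it is a decoy before $s$ in state $i$. If $0$ is an earlier active index, then $U_0<s\le x_i(s)$, so item $i$ is such a decoy. Thus $D_s(s)\ge k-1$ in state $i$, and the integral is at most
\[
\sum_{k\ge1}\E\big[\one\{k\le g_k\}/g_k\big].
\]
This sum depends only on the marginal laws of the $g_k$. By the quantile coupling and \eqref{eq:chain}, it suffices to show that $g_k$ is stochastically at least $g_{k+1}$.

\emph{Step 2: an exchange.} Fix $k$. Suppose there are at least $k+1$ active indices. Let $l$ be the $k$th and $i$ the $(k+1)$th, and write $w=U_l<s=U_i$ and $u=U_0$. Call the vector $U$ \emph{flexible} if
\[
l\neq0,\qquad i\ne0,\qquad \min\{x_l(w),x_i(w)\}\ge s .
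\]
Let $\sigma$ exchange $U_l$ and $U_i$ when $U$ is flexible, and fix every other vector. After the exchange, both indices are still active, the set of active values is unchanged, and the vector is still flexible. So $\sigma$ is an involution that acts piecewise by transposing coordinates. It therefore preserves the law of $U$, and it remains to prove $g_k(\sigma U)\ge g_{k+1}(U)$. This is trivial when there are at most $k$ active indices.

\emph{Step 3: comparison of the two states.} Call the state defining $g_{k+1}(U)$ \emph{old} and the state defining $g_k(\sigma U)$ \emph{new}. The time falls from $s$ to $w$, so we need only show that the new configuration is better. Items other than $l$ and $i$ improve by (F1).

If $l=0$, the old item $i$ is the decoy $(x_i(s),w)$ and the new one is $(x_i(w),s)$. If $i=0$, the old item $l$ is the decoy $(x_l(s),w)$ and the new one is $(x_l(w),s)$. In both cases (F2) applies.

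Now let $l,i\ne0$. The old item $l$ is the decoy $(x_l(s),w)$, and the old item $i$ is $(x_i(s),u)$. If $U$ is flexible, the new items are $(x_l(w),s)$ and $(x_i(w),u)$. They are better by (F2) and (F1), respectively.

If $U$ is not flexible, the new items are $(x_l(w),u)$ and $(x_i(w),s)$. There are two cases.
\begin{itemize}
\item Suppose $x_l(w)\le x_i(s)$ or $u\le x_i(s)$. Then the new $l$ is better than the old $i$, by (F1) or (F2) respectively. The new $i$ is better than the old $l$ by (F2).
\item Otherwise $x_l(w)$ and $u$ both exceed $x_i(s)\ge s$. Since $U$ is not flexible, $x_i(w)<s$. So item $i$ is a target in both states, and its new position is no later. The new $l$ is better than the old $l$ by (F2), because $u>w$.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{lem:use}
Assume (A) and (P), and run Algorithm 1. Fix a set $I$ of tests and $j\in\Hn$. Let $D^I$ be the decoy count of $I$, and put $B_j=\#\{i\in I:p_i\ge p_j\}$. Let $g\ge0$ be a measurable function of the configurations of $I$ and of its complement that does not decrease when either improves. If $D^I(\tau)+1\le g$ whenever $R>0$, then
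\[
\E\big[(B_j+1)\one\{p_j\le\tau\}/g\big]\le1 .
\]
\end{lemma}

\begin{proof}
Use \eqref{eq:path}, and condition on the path and on the decoy values outside $I$. Put $x_i(s)=p_i(s)$. By (F1), the items outside $I$ improve as $s$ decreases, so $g$ is as in Lemma \ref{lem:key}. Since $p_j\ge\xi$, we have $B_j\le B(\xi)$, and $p_j\le\tau$ implies $D^I(\xi)+1\le g$. Now apply Lemma \ref{lem:key}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Put
\[
N=n+1,\quad G=n-V,\quad h=\#\{j\in\Hn:p_j>\tau\},\quad Z=\min\{(1+\alpha)R,\ N+A\}.
\]
Then $0\le h\le G$. The function
\[
\psi(h)=n+3-\frac{h(h+3)}n=\frac{(n-h)(n+h+3)}n
\]
is nonnegative, decreasing and concave on $[0,n]$.

\emph{Step 1: a bound for all levels.} Take $I=\Hn$ and $g=aZ$ in Lemma \ref{lem:use}. This $g$ is monotone because $R$ and $A$ are. If $R>0$, then $d=D^I(\tau)+1$ satisfies $d\le\alpha R$. Since $V+d\le N$, we also have $(1+\alpha)d\le\alpha(R+d)\le\alpha(A+N)$. Hence $d\le aZ$, as the lemma requires.

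The null with the $i$th largest $p$-value has $B_j\ge i$. Therefore
\[
\sum_{j\in\Hn}(B_j+1)\one\{p_j\le\tau\}\ge\sum_{i=h+1}^n(i+1)=\frac{n\psi(h)}2 .
\]
Summing Lemma \ref{lem:use} over $j\in\Hn$ gives
\begin{equation}\label{eq:first}
\E\,\Phi_1\le2a,\qquad\text{where }\Phi_1=\psi(h)/Z .
\end{equation}

Suppose $V\ge1$, and put $Z_0=\min\{(1+\alpha)V,N\}$. Since $(V+A)/(N+A)\ge V/N$, we have $R/Z\ge V/Z_0$. Thus
\begin{equation}\label{eq:reduce}
\Phi_1\ge\FDP\cdot\psi(h)/Z_0 .
\end{equation}
Put $G_0=aN-1$ and $\beta=(G_0+3)/n>a$. Then $Z_0=N$ if $G\le G_0$, and $Z_0=(1+\alpha)(n-G)$ if $G\ge G_0$. In the first case $\psi(h)\ge\psi(G_0)$, and in the second $\psi(h)\ge\psi(G)$. In both cases $\psi(h)/Z_0\ge(1+\beta)/(1+\alpha)$. So
\[
\FDR\le\frac{2\alpha}{1+\beta}\le\frac{2\alpha}{1+a}=\frac{2\alpha(1+\alpha)}{1+2\alpha}.
\]
This proves the second claim. It also proves the first claim when $\beta\ge\alpha$.

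\emph{Step 2: a second inequality.} From now on, $\beta<\alpha\le1/3$. Then $a\alpha n=(\alpha-a)n>2$, so $an>6$. Hence $\kappa=\lfloor2an\rfloor$ satisfies $0<G_0<\kappa\le n/2$.

Let $\mathcal K$ consist of the $\kappa$ nulls with the smallest decoy values. It is a uniformly random $\kappa$-subset of $\Hn$, independent of $p$. List the nulls by decreasing $p$-value, breaking ties by index. Let $O_i$ be the number of the first $i$ that lie outside $\mathcal K$. Define
\[
W=\max_{0\le i\le n}(i/3-O_i)\ge0,\qquad \Phi_2=W+\#\{j\in\mathcal K:p_j<U_j\}.
\]
The first $h$ nulls in the list are not rejected, so $\mathcal K$ contains at most $G-O_h$ unrejected nulls. Its other members are targets. Therefore
\begin{equation}\label{eq:second}
\Phi_2\ge\max\{0,\ \kappa-G+h/3\}.
\end{equation}

We claim that $\E W\le1$. The variable $3W$ is the maximum of a walk that moves by $+1$ at members of $\mathcal K$ and by $-2$ at the other nulls. When the walk first reaches a level $l\ge0$, at least half of the nulls seen belong to $\mathcal K$. So at most half of the remaining ones do, and these are uniformly placed. To reach $l+1$, some initial segment of the remaining list must have more than $2/3$ of its entries in $\mathcal K$. The running proportions form a reverse martingale with mean at most $1/2$. By Doob's maximal inequality, this has conditional probability at most $3/4$. Hence $\E(3W)\le\sum_{l\ge1}(3/4)^l=3$.

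By (A), $\Pr(p_j<U_j\mid U)\le U_j$ for $j\in\Hn$. The $i$th smallest null decoy value has mean $i/N$. Thus
\begin{equation}\label{eq:mean}
\E\,\Phi_2\le1+\frac{\kappa(\kappa+1)}{2N}\le1+2a(\kappa-G_0).
\end{equation}
The last inequality is equivalent to $(\kappa+1-2aN)^2\le\kappa+1$, which holds because $|\kappa+1-2aN|\le1$.

\emph{Step 3: combining the inequalities.} For real $0\le h\le G<n$, define
\[
f(G,h)=\frac{\psi(h)}{\min\{(1+\alpha)(n-G),N\}}+\frac{3\alpha(\kappa-G+h/3)}N,
\qquad
\Theta=\frac{N+2+3\alpha(\kappa-G_0)}N .
\]
We show that $f\ge\Theta$. If $G\le G_0$, then $(h+3)/n\le\beta<\alpha$, and
\[
N(f-\Theta)=3\alpha(G_0-G)+h\Big(\alpha-\frac{h+3}n\Big)\ge0 .
\]
If $G>G_0$, concavity in $h$ reduces the claim to $h=0$ and $h=G$. In this range $n-G<N/(1+\alpha)$. As $\alpha\le1/3$,
\[
\frac{d}{dG}f(G,0)\ge\frac{(1+\alpha)(n+3)}{N^2}-\frac{3\alpha}N>0,
\qquad
\frac{d}{dG}f(G,G)=\frac1{(1+\alpha)n}-\frac{2\alpha}N>0 .
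\]
Both functions are at least $\Theta$ at $G=G_0$, so $f\ge\Theta$ throughout.

By \eqref{eq:reduce} and \eqref{eq:second}, and since $\FDP\le1$,
\[
\Phi_1+\frac{3\alpha}N\Phi_2\ge\Theta\cdot\FDP .
\]
This also holds when $V=0$, because the left side is nonnegative. Take expectations, and use \eqref{eq:first}, \eqref{eq:mean} and $3\alpha\le4a$:
\[
\Theta\cdot\FDR\le2a+\frac{3\alpha+6a\alpha(\kappa-G_0)}N\le2a\,\Theta .
\]
Since $\Theta>0$, we conclude that $\FDR\le2a$.\qed

\section{Proof of Theorem \ref{thm:less}}

\emph{Part (i).} Apply Lemma \ref{lem:use} with $I=\{1,\dots,m\}$ and $g=\alpha R$. If $j$ is rejected, every test $i$ outside the first $K$ has $p_i\ge\min(p_i,U_i)\ge p_j$. Hence $B_j\ge m-K$, and $\E[(m-K)\one\{j\text{ rejected}\}/R]\le\alpha$. Sum over $j\in\Hn$.

\emph{Part (ii).} Transform all values by $\varphi(y)=1-(1-y)^r$. Test $i$ becomes an item $(x_i,u_i)$, where $x_i=\varphi(p_i)$ and $u_i$ is the image of its smallest decoy value. The $u_i$ are independent and uniform. Define $\mathcal Y$ and $\tau$ on this scale, with $r\alpha$ in place of $\alpha$.

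Fix $j\in\Hn$ and put $I=\Hn\setminus\{j\}$. Let $R^j$ and $\tau^j$ be computed with $u_j=\infty$. They equal $R$ and $\tau$ when $j$ is a target. Given $p$ and the other decoys, this event has probability $(1-p_j)^r$, which is at most $(1-\xi)^{r-1}$ in the representation \eqref{eq:path}. Substituting $s=\varphi(\xi)$ gives, for every function $b(p)\ge0$,
\begin{equation}\label{eq:forced}
\E\bigg[\frac{b(p)\one\{j\text{ rejected}\}}R\bigg]
\le\frac1r\int_0^1\E\bigg[\frac{b(p)\one\{x_j\le\tau^j\}}{R^j}\bigg]ds .
\end{equation}
On the right, $p=p(\varphi^{-1}(s))$ and $x_j\ge s$. We condition there on the path and on the non-null decoys.

First take $b=B_j=\#\{i\in\Hn:p_i\ge p_j\}$, which is at most $B(s)+1$. Lemma \ref{lem:key} with $g=r\alpha R^j$ bounds \eqref{eq:forced} by $\alpha$. In terms of $e_j=\E[\one\{j\text{ rejected}\}/R\mid p]$, this says that $\E[B_je_j]\le\alpha$.

We claim that $p_j\le p_i$ implies $e_j\ge e_i$. If $i$ is rejected and $j$ is not, then $u_j\le x_j\le x_i<u_i$. Exchanging $u_i$ and $u_j$ leaves $D$ unchanged and moves one rejected target from $x_i$ to $x_j$. So $R$ is unchanged, and now $j$ is rejected and $i$ is not. The exchange preserves the law of the decoys, which proves the claim.

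Thus $e_j$ and $B_j$ are similarly ordered, and the average of $B_j$ over $\Hn$ is at least $(n+1)/2$. Chebyshev's sum inequality gives
\[
\FDR=\E\sum_{j\in\Hn}e_j\le\frac2{n+1}\,\E\sum_{j\in\Hn}B_je_j\le2\alpha .
\]

Next take $b=1$ and $g=(r\alpha+1)R^j$. Let $k=1+\#\{i\in I:u_i\le s\}$. If $x_j\le\tau^j$, every item with $u_i\le s$ has position at most $\tau^j$, so $k\le g$. Regard $s$ as one more uniform variable. Condition also on the order statistics of the $n$ values $s$ and $(u_i)_{i\in I}$, and on the relative order of these $u_i$. Then $k$ is uniform on $\{1,\dots,n\}$. Raising $k$ by one raises $s$ and lowers one $u_i$, so it cannot increase $g$. By \eqref{eq:chain}, the right side of \eqref{eq:forced} is at most $(r\alpha+1)/(rn)$. Summing over $j\in\Hn$ gives $\FDR\le\alpha+1/r$.\qed

\section{Proof of Theorem \ref{thm:any}}

Condition on the unordered samples of the null variables. Only finitely many null scores are then possible. Number them in decreasing order and add the tie-breaker $\eta$. This gives each null $j$ a target value $X_j$ and a decoy value $Y_j$. By (E), both have the same continuous distribution function $F_j$. The $Y_j$ are independent of one another and of $X=(X_j)$. Counting nulls only, put
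\[
M(y)=\#\{j:X_j\le y\},\qquad D(y)=\#\{j:Y_j\le X_j\wedge y\},\qquad \Lambda(y)=\sum_jF_j(X_j\wedge y).
\]
Then $\Lambda(y)=\E[D(y)\mid X]$. By \eqref{eq:rule}, $\FDP\le\min\{1,\alpha\Gamma Q\}$, where
\[
\Gamma=\sup_y\frac{\Lambda(y)}{D(y)+1},\qquad Q=\max_{y:M(y)\ge1}\frac{M(y)}{\Lambda(y)} .
\]

\emph{Step 1: the decoy noise.} Given $X$, the function $\Lambda$ is continuous and $D(y)$ is a sum of independent indicators. Suppose $\Gamma>z>1$. Then, for some integer $d\ge1$, we have $D<d$ at the first point where $\Lambda=zd$. By Chernoff's bound, this has probability at most $(ze^{1-z})^d$. Hence
\[
\E[\Gamma\mid X]\le3+\int_3^\infty\frac{ze^{1-z}}{1-3e^{-2}}\,dz=3+\frac4{e^2-3}<4 .
\]

\emph{Step 2: the tail of $Q$.} Fix $x>0$ and let $\mathcal E=\{Q\ge1/x\}$. On $\mathcal E$, let $y$ be the first point attaining $Q$, and write $M=M(y)$. Let $X'$ be an independent copy of $X$, with corresponding $\mathcal E'$, $y'$ and $M'$. Put
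\[
C=\#\{j:X_j'<X_j,\ X_j'\le y\},\qquad C'=\#\{j:X_j<X_j',\ X_j\le y'\}.
\]
On $\mathcal E$ we have $\E[C\mid X]=\Lambda(y)\le xM$, and symmetrically for $C'$. If $y'\le y$, then almost surely every $j$ with $X'_j\le y'$ is counted by $C$ or $C'$. By symmetry, $C+C'\ge M\wedge M'$ on $\mathcal E\cap\mathcal E'$. Therefore
\begin{equation}\label{eq:energy}
\E\big[\one_{\mathcal E\cap\mathcal E'}\,e^{-|\log M-\log M'|}\big]
\le\E\big[\one_{\mathcal E}C/M\big]+\E\big[\one_{\mathcal E'}C'/M'\big]\le2x\Pr(\mathcal E).
\end{equation}

Let $L=\log n$. For measures on $[0,L]$, the form $\langle\mu,\nu\rangle=\iint e^{-|u-v|}\mu(du)\nu(dv)$ is positive semidefinite. Let $\nu$ be Lebesgue measure plus unit atoms at $0$ and $L$. Then $\int e^{-|u-v|}\nu(dv)=2$ for all $u\in[0,L]$, so $\langle\nu,\nu\rangle=2(2+L)$. Let $\mu(\cdot)=\Pr(\mathcal E,\ \log M\in\cdot)$. The Cauchy--Schwarz inequality and \eqref{eq:energy} give
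\[
4\Pr(\mathcal E)^2=\langle\mu,\nu\rangle^2\le2x\Pr(\mathcal E)\cdot2(2+L).
\]
Thus $\Pr(Q\ge1/x)\le x(2+\log m)$.

\emph{Step 3: integration.} By Jensen's inequality given $X$,
\[
\FDR\le\E\min\{1,4\alpha Q\}\le\int_0^1\min\{1,\theta/v\}\,dv=\theta\log(e/\theta).
\]
This completes the proof.\qed

\section{Proof of Theorem \ref{thm:sharp}}

Fix the sorted samples of every variable, so that only its rank vector is random. Let $\pi$ denote the upper-tail $p$-value of the rank sum, and let $\gamma<1$ be a value that $\pi$ attains. Such values become dense in $(0,1)$ as the groups grow.

Toss one coin with heads probability $\gamma$. Then draw the $m$ rank vectors independently and uniformly, from $\{\pi\le\gamma\}$ after heads and from $\{\pi>\gamma\}$ after tails. Each rank vector is marginally uniform, so every null hypothesis is true. Given the coin, the $p_j$ are independent and uniform on $(0,\gamma)$ or on $(\gamma,1)$. Any one $p_j$ determines the coin, so (P) holds.

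Let $\lambda_t(y)$ be the probability of label $D$ when $p_j=y$. After heads, the labels are independent, and each is $D$ with probability $\gamma^{-1}\int_0^\gamma\lambda_t$. If this is below $a$, then $k=m$ satisfies the inequality in \eqref{eq:rule} with probability tending to one. Thus
\[
\int_0^\gamma\lambda_t(y)\,dy<a\gamma\quad\Longrightarrow\quad\liminf_{m\to\infty}\FDR\ge\gamma .
\]

For $t=2$ we have $\lambda_2(y)=y$, so every attainable $\gamma<2a$ works. This proves (i).

In general, label $D$ requires at least $k=\lfloor t/2\rfloor$ decoys to beat the target. So $\lambda_t(y)\le\binom{t-1}ky^k\le(4y)^k$, and every attainable $\gamma<a^{1/k}/4$ works.

For $t=50$, $\lambda_t$ is the distribution function of a $\mathrm{Beta}(25,25)$ variable $Y$, which has mean $1/2$ and variance $1/204$. At $\gamma=0.45$ and $a=1/21$,
\[
\int_0^\gamma\lambda_{50}=\frac{\E|\gamma-Y|-0.05}2\le\frac{\sqrt{1/204+0.05^2}-0.05}2<0.019<a\gamma .
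\]
The strict inequality persists for nearby $\gamma$, which proves (ii).\qed

\section{Proof of Theorem \ref{thm:general}}

\emph{A limiting model.} Place each variable in a block $b\in\{0,1,\dots\}$ and give it a number $\xi\in[0,1]$. Its target value is $b+\xi$, and its decoy value is independently uniform on $(b,b+1)$.

This model is a limit of permutation experiments. Use the score $-\lfloor\min_iz_i\rfloor-\pi(z)$ for a sample vector $z$. Give a variable in block $b$ fixed distinct sample values in $(b,b+1)$. List all rank vectors by decreasing rank sum, and take the one at quantile $\xi$ of the list. If $b$ is fixed and $\xi$ is uniform, the variable is null, and (E) holds for such variables.

As the groups grow, the negated target score tends to $b+\xi$. The decoys can be generated from independent uniforms in the same way. In the limit, almost surely no decoy value equals any other value, and ties between targets do not affect the rejections. So the FDR converges to that of the limiting model, and we work in that model.

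\emph{Part (i).} For $1\le b\le L$, let block $b$ contain $J^b$ copies of a null variable with number $\xi_b$. Take the $\xi_b$ independent and uniform. As $J\to\infty$, the proportion of decoys in blocks $1,\dots,b$ tends to $\xi_b$ in probability. A rejection therefore occurs with probability tending to one if some $\xi_b<a$. Hence $\liminf_J\FDR\ge1-(1-a)^L$. Let $L\to\infty$.

\emph{Part (ii).} The assumptions give $\alpha\le1/8$, then $m\ge512$, and then $\alpha<1/32$. Also $\alpha^2m\ge m^{1/3}>32$. So $L=\lfloor\log_4(\alpha^2m/6)\rfloor$ is at least $1$, and $c_1\theta\le\alpha L\le\theta$. Here and below the $c_i$ are positive absolute constants.

For $1\le b\le L$, let block $b$ contain $n_b=4^b\lceil1/\alpha\rceil$ nulls. Then $n_L\le\alpha m/3$, so fewer than $m/2$ variables are null. Let $\zeta$ be uniform. Give every variable in block $b$ the number $\xi_b$, the fractional part of $2^{L-b}\zeta$. Each $\xi_b$ is uniform, and $\xi_{b-1}\le2\xi_b$.

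Let $x=\min_i\xi_i$, and let $b$ attain the minimum. Put $A=\lceil(8n_bx+1)/\alpha\rceil$ if $x\le1/16$, and $A=0$ otherwise. Then $A\le m/6+2/\alpha\le m/2$. Place $A$ of the remaining variables in block $0$ with $\xi=0$, where they are targets. Place the others in block $L+1$ with $\xi=1$, where they are decoys. All these remaining variables are non-null.

Condition on $\zeta$, with $x\le1/16$. The expected number of decoys in blocks $1,\dots,b$ is at most $\sum_{i\ge0}4^{-i}n_b2^ix=2n_bx$. With probability at least $3/4$ there are at most $8n_bx$ of them. In that case all targets in blocks $0,\dots,b$ are rejected. Then $V\ge n_b/2$, while $A\le8n_bx/\alpha+n_b/2$. Hence
\[
\FDP\ge\frac1{2+16x/\alpha}\ge\frac1{18}\min\{1,\alpha/x\}.
\]

The event $\xi_i<2^{-k}$ says that $k$ consecutive binary digits of $\zeta$ vanish. Two such events whose indices differ by $d$ occur together with probability $2^{-k-\min(d,k)}$. The number of these events that occur thus has mean $\mu=L2^{-k}$ and second moment at most $\mu(3+\mu)$. So $\Pr(x<2^{-k})\ge\mu/(3+\mu)$, and $\Pr(x<z)\ge c_2\min\{1,Lz\}$ for $0<z\le1$. Finally,
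\[
\FDR\ge\frac1{24}\int_0^1\Pr\Big(x<\min\Big\{\frac\alpha v,\frac1{16}\Big\}\Big)dv
\ge c_3\int_0^1\min\{1,\theta/v\}\,dv=c_3\,\theta\log(e/\theta).
\]
For large enough groups, the claim follows with $c=c_3/2$.\qed

\end{document}
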